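# Ward–Takahashi Identities for Heat in Correlated Bose–Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Ward–Takahashi identities of a three-dimensional Bose–Einstein condensate to local translations in time and space, and derive bounds on correlation functions at any temperature $T>0$. The only hypothesis on the state is that a condensate exists. We prove that the regular part of the current correlation function has different $q$- and $\omega$-limits. We also prove that Fourier's law fails: the thermal conductivity at zero mass flow, averaged over wavenumbers of order $k$, is at least of order $k^{-1/2}$ at Laplace frequency $k^{3/2}$. The underlying inequality has exactly the Drude weight of Landau's two-fluid theory. For dilute gases at low temperature, a recent proof of condensation makes these results unconditional.

## 1. Introduction

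Ward–Takahashi identities [1] turn conservation laws into exact constraints on vertices. In a Fermi liquid they control the two limits in which wavenumber $q$ and frequency $\omega$ can tend to zero. The difference between those limits is the origin of zero sound [2].

For Bose–Einstein condensates, Gavoret and Nozières [3] obtained such identities perturbatively at $T=0$ and found the two limits of the vertices to agree. Kita [4] derived the gauge and Galilean identities non-perturbatively at $T>0$. He split the density and current correlation functions into regular and singular parts and obtained the longitudinal and compressibility sum rules. His formulas distinguish the two limits, which led him to suggest further collective oscillations. They do not, however, bound the difference away from zero, and they do not use energy conservation.

Second sound and ballistic heat flow are of course part of two-fluid theory [5]. The microscopic treatments of Hohenberg and Martin [6] and Forster [7] assume a positive superfluid density and a hydrodynamic form of the correlation functions. Condensation alone is known to give Bogoliubov's $1/q^2$ inequality and related sum-rule bounds [8]. We know of no proof that it changes heat transport.

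Here we add the identities for energy and prove the following at every $T>0$, for smooth repulsive potentials of finite range and any strength, whenever there is a condensate.

1. The thermal conductivity obeys a lower bound with the two-fluid Drude weight, Eq. (20).
2. The two limits of the regular part differ by a strictly positive amount, Eq. (22).
3. The thermal conductivity diverges at long wavelengths, Eq. (24).
4. If the static heat susceptibility is finite, a finite part of the heat spectrum lies at frequencies far above the diffusive scale $q^2$, Eq. (26).

The strategy rests on one contrast. The particle current overlaps with the phase of the condensate, while the energy current measured from the chemical potential does not. The two currents overlap with each other by $Ts$, where $s$ is the entropy density. The heat current at zero mass flow must therefore contain the slowly varying phase.

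Several tools are borrowed. Energy Ward identities for normal systems go back to Langer and Luttinger [9]. Our resolvent estimate is a finite-frequency form of Mazur's bound, of the kind used for stochastic lattice gases [10]. The final summation over $q$ follows Hohenberg [8].

Section 2 fixes the model, Sec. 3 derives the identities, and Sec. 4 proves the four results. Section 5 summarizes them and states what remains open. We set $\hbar=k_B=m=1$.

## 2. Model and Equilibrium Estimates

We work on a three-dimensional torus of side $L$ and volume $V$. The pair potential $v\ge0$ is smooth and radial, has $v(0)>0$, and vanishes for $r\ge R$. With $\rho=\psi^\dagger\psi$ and $W=v*\rho$, let

$$
H=\int\varepsilon(x)\,dx,\qquad
\varepsilon=\tfrac12\nabla\psi^\dagger\!\cdot\!\nabla\psi+\tfrac12\psi^\dagger W\psi-\mu\rho-h(\psi+\psi^\dagger),
\tag{1}
$$

where $0<h\le1$. We write the four terms as $H=H_0+U-\mu N-hX$.

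The state $\Gamma=e^{-\beta H}/Z$, with $\beta=1/T$, is invariant under translations, the cubic group and complex conjugation. We use the notation

- $\Psi=\langle\psi\rangle$, $n=\langle\rho\rangle$ and $N_p=\langle a_p^\dagger a_p\rangle$;
- $g(r)=\langle\psi^\dagger(0)\psi^\dagger(r)\psi(r)\psi(0)\rangle$;
- $p_V=TV^{-1}\ln Z$ and $s=-V^{-1}\mathrm{Tr}\,\Gamma\ln\Gamma$.

At finite $L$, all moments of $N$ and $H_0$ are finite, so the commutator manipulations below are legitimate.

Our hypothesis is condensation in the sense of quasi-averages:

$$
\Psi_0\equiv\liminf_{h\downarrow0}\,\liminf_{L\to\infty}\Psi>0 .
\tag{2}
$$

The letters $c$, $C$ and $q_0\le1$ denote positive constants depending only on $v,T,\mu,\Psi_0$. We fix any $0<k\le q_0/2$, consider wavevectors with $k\le|q|\le q_0$, and let first $L\to\infty$ and then $h\downarrow0$. Terms $o(1)$ vanish in this limit. Inequalities are meant for $h$ small enough and then $L$ large enough. In particular, $h\le q^2$ and $\Psi\ge\Psi_0/2$.

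Define the virial pressure

$$
P=\frac{2\langle H_0\rangle}{3V}-\frac16\int g(r)\,r\!\cdot\!\nabla v\,dr+h\Psi .
\tag{3}
$$

Appendices A and B prove that

$$
\frac{\langle H_0+U+N\rangle}{V}+\int_{|r|\le3R}g\,dr\le C,\qquad P=p_V+o(1),\qquad s\ge c .
\tag{4}
$$

Correlations are measured by the Duhamel scalar product

$$
(A,B)=\int_0^\beta d\tau\,\langle A^\dagger(\tau)B\rangle,\qquad A^\dagger(\tau)=e^{\tau H}A^\dagger e^{-\tau H},
\tag{5}
$$

with $\|A\|^2=(A,A)\le\frac\beta2\langle A^\dagger A+AA^\dagger\rangle$. The Liouvillian $\mathcal LA=[H,A]$ is self-adjoint for this product.

Fourier components are $A_q=V^{-1/2}\int e^{iq\cdot x}A(x)\,dx$. The phase field is $\varphi=(\psi-\psi^\dagger)/2i$. Its susceptibility $\chi(q)=\|\varphi_q\|^2$ is the phase component of $-\hat G(q,0)$, where $\hat G$ is the Nambu Green's function.

## 3. Ward–Takahashi Identities

Let $\mathcal K_{A,B}(\omega_\ell)$ be the integral in Eq. (5) with an extra factor $e^{i\omega_\ell\tau}$, where $\omega_\ell$ is a boson Matsubara frequency. Since $(\mathcal LA)^\dagger(\tau)=-\partial_\tau A^\dagger(\tau)$, integration by parts gives

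$$
\mathcal K_{\mathcal LA,B}(\omega_\ell)-i\omega_\ell\,\mathcal K_{A,B}(\omega_\ell)=\langle[A^\dagger,B]\rangle .
\tag{6}
$$

When $A$ generates a local symmetry transformation, this is a Ward–Takahashi identity. We evaluate its right-hand side for three generators and use mainly the static case, $(\mathcal LA,B)=\langle[A^\dagger,B]\rangle$.

### 3.1 Local gauge transformation

The generator is $\rho_q$. In terms of the longitudinal current

$$
j_q=V^{-1/2}\sum_p\hat q\cdot(p+q/2)\,a^\dagger_{p+q}a_p ,
$$

the continuity equation reads $\mathcal L\rho_q=|q|j_q-2ih\varphi_q$. The canonical commutation relations give

$$
(\mathcal L\rho_q,\varphi_q)=i\Psi,\qquad
\|\mathcal L\rho_q\|^2=q^2n_h,\qquad n_h\equiv n+\frac{2h\Psi}{q^2}.
\tag{7}
$$

These are the static condensate identity and the longitudinal sum rule of Ref. [4], with the source retained.

We also need a bound on the rate of change of the field. From $[\psi,H]=(-\frac12\Delta-\mu+W)\psi-h$ we find

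$$
\|\mathcal La_q\|^2=\frac{q^2}{2}-\mu+\int v(r)\left[n+\cos(q\cdot r)\,\langle\psi^\dagger(0)\psi(r)\rangle\right]dr\le C .
\tag{8}
$$

Because $\|\mathcal La_q^\dagger\|=\|\mathcal La_q\|$, both $\|\mathcal L\varphi_q\|$ and $\|\mathcal L(\psi+\psi^\dagger)_q\|$ are at most $C$.

### 3.2 Local time translation

The generator is $\varepsilon_q$. Put $c_3(r)=\langle\psi^\dagger(0)\psi(0)\psi(r)\rangle$, which is real and even. The kinetic part of $\varepsilon_q^\dagger$ does not contribute to the following commutator, because $\nabla\langle\psi\rangle=0$:

$$
\langle[\psi_q,\varepsilon_q^\dagger]\rangle=-\mu\Psi-h+\frac12\int v(r)c_3(r)\left(1+\cos q\cdot r\right)dr .
\tag{9}
$$

At $q=0$ the left-hand side is $\langle[\psi,H]\rangle=0$. Subtracting this case, and combining the result with its conjugate, we obtain

$$
(\mathcal L\varepsilon_q,\varphi_q)=-i\,u(q),\qquad
u(q)\equiv\frac12\int v(r)c_3(r)\left(1-\cos q\cdot r\right)dr .
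\tag{10}
$$

The Schwarz inequality gives $|c_3|^2\le ng$, so $|u(q)|\le Cq^2$ by Eq. (4). Compared with Eq. (7), the coupling of the energy current to the phase is thus smaller by a factor $q^2$.

Appendix C proves the accompanying bound

$$
\|\mathcal L\varepsilon_q\|^2\le Cq^2 .
\tag{11}
$$

### 3.3 Local space translation

The generator is $j_q$. We commute it with the four parts of $\varepsilon_q^\dagger$.

The kinetic part is $V^{-1/2}\sum_p\frac12p\cdot(p+q)\,a_p^\dagger a_{p+q}$, so its commutator is that of two one-body operators. On a multiplication operator $F$, the commutator acts as

$$
[F,|q|j_q]=iV^{-1/2}\sum_le^{iq\cdot x_l}\,q\cdot\nabla_lF .
$$

This gives the interaction and chemical-potential parts. The source part is $-h(a_q+a_{-q}^\dagger)$ and contributes $-hq^2\Psi$. Altogether,

$$
\begin{aligned}
\langle[\varepsilon_q^\dagger,|q|j_q]\rangle={}&\frac1V\sum_pN_p\left[\tfrac12p^2q^2+(p\cdot q)^2\right]+q^2\left(\frac{\langle U\rangle}{V}-\mu n-h\Psi\right)\\
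&-\frac12\int g(r)\sin(q\cdot r)\,q\cdot\nabla v\,dr .
\end{aligned}
\tag{12}
$$

By cubic symmetry and Eq. (4), this equals $q^2(\langle H\rangle/V+P)+O(q^4)$. The product $(\mathcal L\varepsilon_q,\mathcal L\rho_q)$ is Eq. (12) minus $2hu(q)$. Using $\langle H\rangle/V=Ts-p_V$ and Eq. (4), we arrive at

$$
w(q)\equiv q^{-2}(\mathcal L\varepsilon_q,\mathcal L\rho_q)=Ts+O(q^2)+o(1).
\tag{13}
$$

The same commutation rules give Puff's third-moment sum rule [11], here with a source term:

$$
\begin{aligned}
\|\mathcal Lj_q\|^2={}&\frac1V\sum_pN_p\left[3(p\cdot q)^2+\frac{q^4}{4}\right]+\frac{h\Psi q^2}{2}\\
&+\int g(r)(1-\cos q\cdot r)(\hat q\cdot\nabla)^2v\,dr\;\le\;Cq^2 .
\end{aligned}
\tag{14}
$$

## 4. Current and Heat Correlation Functions

### 4.1 Regular part and thermal conductivity

The singular part of a correlation function in Ref. [4] is the contribution mediated by one Green's function. The regular part is the remainder,

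$$
K^{\rm r}=K-K_{j\psi}\hat G^{-1}K_{\psi j},
$$

which is the response at fixed condensate wave function.

At $q=0$ and $\omega_\ell\ne0$, Eq. (6) and momentum conservation make both $K$ and $K_{j\psi}$ vanish in the current channel. The $\omega$-limit of $K^{\rm r}$ is therefore zero.

At $\omega_\ell=0$, the longitudinal component of $-K^{\rm r}/V$ is the squared distance of $j_q$ from the span of $\psi_q$ and $(\psi^\dagger)_q$. The field $\psi+\psi^\dagger$ is even under complex conjugation, whereas $j$ and $\varphi$ are odd. Hence only $\varphi_q$ needs to be projected out. Since $j_q$ and $\mathcal L\rho_q/|q|$ differ by a multiple of $\varphi_q$, Eq. (7) gives

$$
K^{\rm r}_{L}(q,0)=-Vn_n(q),\qquad n_n(q)\equiv n_h-n_s(q)\ge0,\qquad n_s(q)\equiv\frac{\Psi^2}{q^2\chi(q)} .
\tag{15}
$$

Thus $n_s(q)$ is the stiffness defined through Josephson's relation [12]. We do not assume that it stays positive as $q\to0$.

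Following Kadanoff and Martin [13], we introduce the heat density and its current,

$$
\sigma_q=\varepsilon_q-\frac{w}{n_h}\,\rho_q,\qquad J_q=\frac{\mathcal L\sigma_q}{|q|}.
\tag{16}
$$

By Eqs. (7) and (13), $J_q$ is exactly orthogonal to $\mathcal L\rho_q$. It is the heat current at zero mass flow, with the convective part $Ts\,j/n$ removed. The Green–Kubo conductivity at Laplace frequency $z>0$ is

$$
\kappa(q,z)=\frac1T\int_0^\infty dt\,e^{-zt}\,\mathrm{Re}\,(e^{i\mathcal Lt}J_q,J_q)
=\frac1T\Big(J_q,\frac{z}{z^2+\mathcal L^2}J_q\Big).
\tag{17}
$$

Under Fourier's law, $\sigma_q$ decays as $e^{-D_Tq^2t}$ with a thermal diffusivity $D_T$. Then

$$
\kappa(q,z)\simeq\kappa_0\,\frac{z}{z+D_Tq^2},
\tag{18}
$$

which is bounded near $q=z=0$.

Finally, we define

$$
\tilde w=w+\frac{n_hu}{\Psi}=Ts+O(q^2)+o(1),\qquad
D(q)=\frac{\tilde w^2\,n_s(q)}{n_h\,n_n(q)} .
\tag{19}
$$

Since $s\ge c$, we can choose $q_0$ so that $\tilde w\ge c$.

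### 4.2 Exact properties

**First, the thermal conductivity satisfies, for all $z>0$,**

$$
T\kappa(q,z)\ \ge\ \frac{z}{z^2/D(q)+Cq^2}.
\tag{20}
$$

To prove this, we remove from the phase field its component along $\mathcal L\rho_q$:

$$
B=\varphi_q-\frac{i\Psi}{q^2n_h}\,\mathcal L\rho_q .
$$

Equations (7), (10) and (15), together with $J_q\perp\mathcal L\rho_q$, give

$$
(J_q,B)=(J_q,\varphi_q)=-\frac{i\Psi\tilde w}{n_h|q|},\qquad
\|B\|^2=\chi-\frac{\Psi^2}{q^2n_h}=\frac{\Psi^2n_n}{q^2n_sn_h}.
\tag{21}
$$

The overlap is nonzero, so $n_n>0$ and $D$ is finite.

Next, Eqs. (8) and (14) give

$$
\|\mathcal L^2\rho_q\|\le|q|\,\|\mathcal Lj_q\|+2h\|\mathcal L\varphi_q\|\le Cq^2 .
$$

As $\Psi^2\le n\le n_h\le C$, it follows that $\|\mathcal LB\|\le C$. The Schwarz inequality for the positive operator $z^2+\mathcal L^2$ reads

$$
\Big(J_q,\frac1{z^2+\mathcal L^2}J_q\Big)\ge\frac{|(J_q,B)|^2}{z^2\|B\|^2+\|\mathcal LB\|^2}.
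$$

Inserting Eq. (21) proves Eq. (20).

The coefficient $D$ is the one predicted by two-fluid theory. There $J=Ts(n_s/n)(v_n-v_s)$, where the velocities $v_n$ and $v_s$ are uncorrelated and have susceptibilities $1/n_n$ and $1/n_s$. The resulting Drude weight is $(Ts)^2n_s/(nn_n)$, which is Eq. (19) in the limit. Landau's value is thus a rigorous lower bound, and it cannot be raised wherever two-fluid theory holds.

**Second, the $q$- and $\omega$-limits of the regular part differ:**

$$
-\frac{K_L^{\rm r}(q,0)}{V}=n_n(q)\ \ge\ \frac{n_h\tilde w^2}{\tilde w^2+n_h\|J_q\|^2}\ \ge\ c,
\qquad K^{\rm r}_L(0,\omega_\ell\ne0)=0 .
\tag{22}
$$

Multiply Eq. (20) by $z$ and let $z\to\infty$. This gives $\|J_q\|^2\ge D(q)$, which is the first inequality because $n_s=n_h-n_n$. The second inequality follows from $\|J_q\|^2\le q^{-2}\|\mathcal L\varepsilon_q\|^2\le C$, by Eq. (11). The statement at $q=0$ was shown in Sec. 4.1.

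The constant $c$ does not depend on $k$, so the discontinuity persists to arbitrarily small $q$. In the notation of Ref. [4], $K^{\rm r}$ is the kernel $GG(1-\frac12\Gamma^{(4)}GG)$ contracted with two bare current vertices. This contracted kernel is therefore discontinuous at every $T>0$, and the continuity found in Ref. [3] cannot extend beyond $T=0$.

Equation (22) also improves Bogoliubov's inequality strictly:

$$
\chi(q)\ge\frac{\Psi^2}{(n_h-c)\,q^2}.
\tag{23}
$$

The regular part is kept in Eq. (15). The objection raised in Ref. [4] against derivations that omit it therefore does not apply.

**Third, the thermal conductivity diverges.** Let a bar denote the average over the shell $k\le|q|\le2k$. For every $k\le q_0/2$ and $z>0$,

$$
\overline{\kappa}(k,z)\ge c\,\frac{zk}{z^2+k^3},\qquad\text{and in particular}\qquad
\overline{\kappa}(k,k^{3/2})\ge c\,k^{-1/2}.
\tag{24}
$$

To see this, note that $1/D\le C/n_s\le Cq^2\chi$. Equation (20) then implies

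$$
\kappa(q,z)\ge\frac{c\,z}{q^2\,[z^2\chi(q)+1]}.
\tag{25}
$$

Since $\varphi_q=(a_{-q}-a_q^\dagger)/2i$, we have $\chi(q)\le\frac\beta2(N_q+N_{-q}+1)$. The shell contains at least $cVk^3$ wavevectors, and $\sum_pN_p=nV$. Hence $\overline\chi\le Ck^{-3}$. The right-hand side of Eq. (25) is convex in $\chi$, so Jensen's inequality yields Eq. (24).

The divergence is not produced by the source. The term of $J_q$ that describes particle exchange with it is proportional to $h\varphi_q/|q|$. Its mean squared norm on the shell is at most $Ch^2k^{-5}=o(1)$.

Equation (24) contradicts Eq. (18), so a condensate cannot obey Fourier's law. Read in the other direction, Eq. (25) with $z=cq^2$ shows the reason. A bounded conductivity would force $\chi(q)\ge c/q^4$, which would require more particles than the system contains.

**Fourth, heat fluctuations have spectral weight far above the diffusive scale.** Let $F_q$ be the spectral measure of $\mathcal L$ in the vector $\sigma_q$. For this statement only, suppose that the static heat susceptibility is bounded, $\|\sigma_q\|^2\le C_1$. Then there are $a,b,c_1>0$, independent of $q$ and $k$, such that

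$$
F_q\Big(\big\{\,a\sqrt{n_s(q)}\,|q|\le|\omega|\le b|q|\,\big\}\Big)\ge c_1 .
\tag{26}
$$

Indeed, Eq. (20) at $z=|q|\sqrt D$ gives

$$
\int\frac{\omega^2}{z^2+\omega^2}\,dF_q(\omega)=\frac{q^2T\kappa}{z}\ge\frac1{1+C}\equiv3c_1 .
$$

Frequencies with $\omega^2<c_1z^2/C_1$ contribute at most $c_1$ to this integral. Frequencies with $|\omega|>b|q|$ contribute at most $\|J_q\|^2/b^2$, which is below $c_1$ for large $b$. The remaining frequencies carry weight at least $c_1$. Since $D\ge cn_s$, Eq. (26) follows.

If $n_s(q)$ stays bounded away from zero, this weight has phase velocity between two positive constants, as expected of second sound. Without that assumption, $\overline\chi\le Ck^{-3}$ still gives $n_s(q)\ge ck$ on at least half of each shell. On that half, the weight lies at $|\omega|\ge c|q|^{3/2}$.

### 4.3 Dilute gases

We use the following result, Theorem 1 of the preprint [14], rewritten in our units. Let $v$ be bounded, nonnegative, radial, of finite range and not zero almost everywhere. Then there are $n_*,c_*>0$ with this property: for $0<n<n_*$, $0\le T\le n^2/2$ and $N/V\to n$, the canonical Gibbs state on the torus satisfies $\liminf\langle a_0^\dagger a_0\rangle/N\ge c_*$.

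Appendix D shows that this implies $\Psi_0\ge c_*\sqrt n/2$ at any chemical potential conjugate to $n$. For the potentials of Sec. 2, with $n<n_*$ and $0<T\le n^2/2$, Eqs. (20) and (22)–(24) therefore hold with no hypothesis on the state.

## 5. Summary

Equations (10) and (13) extend the Ward–Takahashi identities of a condensate to the energy channel. Together with the gauge identity, they give the bound (20).

Two consequences follow at every $T>0$ from condensation alone. The regular part of the current correlation function is discontinuous at $q=\omega=0$, by Eq. (22). The thermal conductivity diverges, by Eq. (24). Equation (26) establishes the collective motion anticipated in Ref. [4], in the form of finite spectral weight in the heat channel.

We have not proved that this weight forms a sharp pole. Nor have we proved that $n_s(q)$ has a positive limit, or that it equals the superfluid density defined by the transverse response. The exponent $3/2$ is what condensation alone guarantees by our method. Ballistic transport is expected below the transition, and follows from Eq. (20) once $n_s\ge c$. The bounds use $s>0$ and give no information at $T=0$.

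## Appendix A: Energy Bounds and Virial Theorem

For a configuration of particles, put $W_i=\sum_{j\ne i}v(x_i-x_j)$. Let $\nu_i$ be the number of other particles within distance $3R$ of $x_i$.

Divide the torus into cubes of fixed size, small enough that $v\ge v(0)/2$ between any two points of one cube. Let $N_\alpha$ be their occupation numbers. Each ball of radius $3R$ meets a bounded number of cubes, and $W_i\ge c(N_\alpha-1)$ for $x_i$ in cube $\alpha$. Hence

$$
\sum_i\nu_i^{\,l}\le C\sum_\alpha N_\alpha^{l+1}\le C\Big(\sum_iW_i^{\,l}+N\Big),\qquad l=1,3 .
\tag{A1}
$$

For $l=1$ this also gives $U\ge cN^2/V-CN$. As $\pm X\le N+V$, we obtain

$$
H\ge H_0+\tfrac12U+N-CV .
$$

The Gibbs variational principle, with the vacuum as trial state, gives $\langle H\rangle\le TsV$. Applied to the ideal gas with Hamiltonian $\frac12(H_0+N)$, it gives $TsV\le\frac12\langle H_0+N\rangle+CV$. These inequalities and Eq. (A1) prove the first part of Eq. (4).

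At $h=0$, the pressure $p_V$ has a thermodynamic limit $p$ [15]. Since $|\partial_hp_V|=2|\Psi|\le C$, we have $p_V=p+o(1)$.

The Hamiltonian on the torus of side $e^\ell L$ is unitarily equivalent to

$$
H(\ell)=e^{-2\ell}H_0+\sum_{i<j}v\big(e^\ell(x_i-x_j)\big)-\mu N-he^{3\ell/2}X
$$

on the original torus. We have $\langle H'(0)\rangle=-3VP$, and $|\langle H''(\ell)\rangle|\le CV$ for $|\ell|\le1$ by the bounds just proved. The Peierls–Bogoliubov inequality therefore gives

$$
e^{3\ell}p\ge p+3P\ell-C\ell^2-o(1).
$$

Taking $\ell$ small and of either sign shows that $P=p+o(1)$.

## Appendix B: Positivity of the Entropy

We use the theorem of Giovannetti, Holevo and García-Patrón [16]. It states that, among input states with finite second moments, the vacuum minimizes the output von Neumann entropy $S$ of any multimode gauge-covariant Gaussian channel.

Consider the $M\ge cV$ modes with $|p|\le1$. Displace each by an independent centered complex Gaussian variable of mean square $\eta\le1$. Let $\Gamma'$ be the resulting average of $\Gamma$.

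Each eigenvector of $H$ is, up to an isometry on the undisplaced modes, a pure state of the $M$ displaced modes and $M$ auxiliary modes, with finite second moments. Apply the theorem to the noise channel tensored with the identity, and use concavity of $S$. This gives

$$
S(\Gamma')\ge M[(1+\eta)\ln(1+\eta)-\eta\ln\eta]\ge M\eta\ln(1/\eta).
$$

The displacement adds to $\psi$ a Gaussian field of mean square $\delta=\eta M/V$. Therefore

$$
\mathrm{Tr}\,H(\Gamma'-\Gamma)\le\eta M\left(\tfrac12+|\mu|\right)+V\|v\|_1(2n\delta+\delta^2)\le C\eta M .
$$

Since $\Gamma$ minimizes the free energy,

$$
S(\Gamma)\ge S(\Gamma')-\beta C\eta M\ge M\eta\,[\ln(1/\eta)-\beta C].
$$

The choice $\eta=e^{-\beta C-1}$ proves $s\ge c$.

## Appendix C: Proof of Eq. (11)

We first establish the moment bound

$$
\Big\langle\sum_i(p_i^4+\nu_i^2)\Big\rangle\le CV .
\tag{C1}
$$

Insert $\beta\omega\le\lambda e^{\beta\omega}-\ln\lambda$, with $\lambda=\lambda_p\equiv e^{-\beta p^2/4}$, into the spectral representation. For any operator $Y$, this gives the energy–entropy inequality [17]

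$$
\langle Y^\dagger[Y,H]\rangle\le T\lambda_p\langle YY^\dagger\rangle+\tfrac14p^2\langle Y^\dagger Y\rangle .
\tag{C2}
$$

**Kinetic moment.** Take $Y=a_p$, multiply by $p^2$, and sum over $p$. The interaction contributes $\mathrm{Re}\sum_i\langle p_i^2W_i\rangle$, and

$$
\mathrm{Re}\,(p_i^2W_i)=p_i\cdot W_ip_i-\tfrac12\Delta_iW_i\ge-C\nu_i .
$$

Hence

$$
\tfrac14\sum_pp^4N_p\le|\mu|\sum_pp^2N_p+C\sum_i\langle\nu_i\rangle+T\sum_pp^2\lambda_p(N_p+1)\le CV .
$$

**Neighbor moment.** Take for $Y$ the Fourier components of $b(x)=W(x)\psi(x)$ and sum over $p$. The left-hand side of Eq. (C2) becomes

$$
\int dx\,\Big\langle\tfrac12\nabla b^\dagger\!\cdot\!\nabla b+\psi^\dagger\Big(W^3-\mu W^2-\tfrac12|\nabla W|^2+\tfrac12[W,[W,H]]\Big)\psi-h\,\mathrm{Re}\,\psi^\dagger W^2\Big\rangle ,
$$

where

$$
[W(x),[W(x),H]]=-\int dy\,\Big\{|\nabla v(x-y)|^2\rho(y)+hv(x-y)^2\big[\psi(y)+\psi^\dagger(y)\big]\Big\}.
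$$

The right-hand side becomes

$$
\tfrac14\int\langle\nabla b^\dagger\!\cdot\!\nabla b\rangle+T\iint\Lambda(x-y)\langle b(x)b^\dagger(y)\rangle .
$$

Here $\Lambda$ is the periodized Gaussian with Fourier coefficients $\lambda_p$, so $\Lambda\ge0$, $\int\Lambda=1$ and $\Lambda(0)\le C$. Moreover,

$$
b(x)b^\dagger(y)=\delta(x-y)W(x)^2+\psi^\dagger(y)[W(x)+v(x-y)][W(y)+v(x-y)]\psi(x).
$$

The gradient term on the right is absorbed by the one on the left. By the Schwarz inequality, every other term except $\psi^\dagger W^3\psi$ is bounded by $C\sum_i\langle\nu_i^2\rangle+CV$. Equation (A1) with $l=3$ then gives

$$
\sum_i\langle\nu_i^3\rangle\le C\sum_i\langle\nu_i^2\rangle+CV .
$$

Young's inequality completes the proof of Eq. (C1).

**The double commutator.** Let $\varepsilon^\circ$ and $H^\circ$ denote $\varepsilon$ and $H$ without the source term. By Eq. (8), $\|\mathcal L\varepsilon_q\|\le\|\mathcal L\varepsilon^\circ_q\|+Ch$. Furthermore,

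$$
\|\mathcal L\varepsilon_q^\circ\|^2=\Phi(q)-h\langle[\varepsilon_q^{\circ\dagger},[X,\varepsilon^\circ_q]]\rangle,\qquad
\Phi(q)=\int dr\,e^{iq\cdot r}\langle[\varepsilon^\circ(0),[H^\circ,\varepsilon^\circ(r)]]\rangle .
\tag{C3}
$$

The integrand of $\Phi$ is a distribution supported in $|r|\le3R$. Thus $\Phi$ is an entire function of $q\in\mathbb C^3$. It is even by inversion symmetry, and $\Phi(0)=0$ because $\int\varepsilon^\circ=H^\circ$. By Cauchy's estimates, $|\Phi(q)|\le Cq^2$ follows once we show $|\Phi|\le C$ for complex $|q|\le2$.

A commutator of differential operators has order at least one less than the sum of their orders. In first quantization, $V\Phi$ is therefore the expectation of terms of three kinds.

- Three kinetic factors give one-body operators of order at most four with bounded coefficients.
- Two kinetic factors give one- or two-body operators of order at most two. The two-body coefficients are smooth and of range $R$.
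- One kinetic factor gives a multiplication operator bounded by $C\sum_i(1+\nu_i)^2$.

Terms with no kinetic factor vanish. The first and third kinds are bounded directly by Eq. (C1). After integration by parts, the second kind is bounded by $C\sum_i\langle p_i\cdot\tilde\nu_ip_i+\tilde\nu_i\rangle$. Here $\tilde\nu_i-1$ is a smooth count of neighbors that equals one within range $R$ and vanishes beyond $2R$. Since

$$
p_i\cdot\tilde\nu_ip_i=\mathrm{Re}(p_i^2\tilde\nu_i)+\tfrac12\Delta_i\tilde\nu_i\le C(p_i^4+\nu_i^2+1),
$$

Eq. (C1) bounds this kind as well.

It remains to bound the coefficient of $h$ in Eq. (C3). After integration by parts, it is a sum of terms $\langle\psi\rangle$, $\langle(\partial^\alpha\psi^\dagger)\psi\psi\rangle$ with $|\alpha|\le2$, $\langle\psi^\dagger\psi^\dagger\psi\psi\psi\rangle$, and their conjugates. These are integrated against bounded weights that keep all points within $3R$ of each other. Applying the Schwarz inequality between the creation and annihilation operators, and then Eq. (C1), bounds each term by $C$. Since $h\le q^2$, Eq. (11) follows.

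## Appendix D: From Canonical Condensation to Eq. (2)

The grand-canonical version of this implication is proved in Ref. [18]. For the canonical ensemble we superpose two particle numbers, in the spirit of Koma and Tasaki [19].

Let $\Gamma_N$ be the canonical Gibbs state, with $N/V\to n$, and suppose $\langle\hat N_0\rangle\ge n_0V$, where $\hat N_0=a_0^\dagger a_0$. The limiting free-energy density $f$ is convex, and $p$ is its Legendre transform [15]. Choose $\mu$ with $p=\mu n-f(n)$.

The operator $A=a_0^\dagger(\hat N_0+1)^{-1/2}$ is an isometry that adds one particle and commutes with $H_0$. Hence $(1+A)/\sqrt2$ is an isometry on the $N$-particle sector. The state

$$
\Gamma'=\tfrac12(1+A)\Gamma_N(1+A^\dagger)
$$

therefore has the same entropy as $\Gamma_N$.

The commutator $d=[a_0,A]=(\hat N_0+1)^{1/2}-\hat N_0^{1/2}$ has norm one, and

$$
\psi(x)\psi(y)A=A\psi(x)\psi(y)+V^{-1/2}\big[d\,\psi(y)+\psi(x)\,d\big].
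$$

The triangle inequality gives $\langle A^\dagger UA\rangle^{1/2}\le\langle U\rangle^{1/2}+C$. As in Appendix A, $\langle U\rangle\le CV$. So the expectations of $H^\circ$ in $\Gamma'$ and $\Gamma_N$ differ by at most $o(V)$ from above. On the other hand,

$$
\mathrm{Tr}\,X\Gamma'=\sqrt V\,\big\langle(\hat N_0+1)^{1/2}\big\rangle\ge\sqrt{V/N}\;n_0V .
$$

The variational principle now gives $\liminf_{L\to\infty}p_V(h)\ge p+hn_0/\sqrt n$. Since $p_V$ is convex in $h$ with derivative $2\Psi$, we conclude that $\Psi_0\ge n_0/(2\sqrt n)$.

## References

[1] J. C. Ward, Phys. Rev. **78**, 182 (1950); Y. Takahashi, Nuovo Cimento **6**, 371 (1957).

[2] A. A. Abrikosov, L. P. Gor'kov, and I. E. Dzyaloshinski, *Methods of Quantum Field Theory in Statistical Physics* (Dover, 1975).

[3] J. Gavoret and P. Nozières, Ann. Phys. **28**, 349 (1964).

[4] T. Kita, *Quantum Field Theory of Correlated Bose-Einstein Condensates: II. Ward-Takahashi Identities and Correlation Functions*, arXiv:2101.02396.

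[5] L. D. Landau, J. Phys. USSR **5**, 71 (1941).

[6] P. C. Hohenberg and P. C. Martin, Ann. Phys. **34**, 291 (1965).

[7] D. Forster, *Hydrodynamic Fluctuations, Broken Symmetry, and Correlation Functions* (Benjamin, 1975).

[8] H. Wagner, Z. Phys. **195**, 273 (1966); P. C. Hohenberg, Phys. Rev. **158**, 383 (1967); S. Stringari, arXiv:cond-mat/9311024.

[9] J. S. Langer, Phys. Rev. **128**, 110 (1962); J. M. Luttinger, Phys. Rev. **135**, A1505 (1964).

[10] P. Mazur, Physica **43**, 533 (1969); C. Landim, J. Quastel, M. Salmhofer, and H.-T. Yau, Commun. Math. Phys. **244**, 455 (2004).

[11] R. D. Puff, Phys. Rev. **137**, A406 (1965).

[12] B. D. Josephson, Phys. Lett. **21**, 608 (1966).

[13] L. P. Kadanoff and P. C. Martin, Ann. Phys. **24**, 419 (1963).

[14] OpenAI, *A density-uniform condensate bound for dilute Bose gases*, preprint (27 September 2026), github.com/openai/math.

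[15] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969); D. W. Robinson, *The Thermodynamic Pressure in Quantum Statistical Mechanics* (Springer, 1971).

[16] V. Giovannetti, A. S. Holevo, and R. García-Patrón, Commun. Math. Phys. **334**, 1553 (2015); arXiv:1312.2251.

[17] G. Roepstorff, Commun. Math. Phys. **53**, 143 (1977); M. Fannes and A. Verbeure, Commun. Math. Phys. **55**, 125 (1977).

[18] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. **94**, 080401 (2005).

[19] T. Koma and H. Tasaki, J. Stat. Phys. **76**, 745 (1994).
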